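\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\ad}{{\rm ad}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\A}{{\mathcal A}}

\title[Non-primitive $2$-generated axial algebras]{Non-primitive $2$-generated axial algebras of Monster type $(\frac14,\frac1{32})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By Sakuma's theorem, two primitive axes of Monster type $(\frac14,\frac1{32})$ generate one of nine algebras, of dimension at most $8$. We show that, without primitivity, two axes can generate a simple algebra containing any given commutative algebra of countable dimension in characteristic $0$. For real algebras with a positive definite Frobenius form and finite period $n$, we determine for which $n$ this happens. The period divides $60$, the algebra is a direct sum of Norton--Sakuma algebras if $n\in\{1,2,3,5,10,15\}$, and there are infinite-dimensional simple examples for each of the other six divisors.
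\end{abstract}
\maketitle

\section{Introduction}
Sakuma's theorem~\cite{S}, in the algebraic form given in~\cite{IPSS,HRS,FMS}, says that, in characteristic $0$, two primitive axes of Monster type $(\frac14,\frac1{32})$ generate one of the nine Norton--Sakuma algebras. Rehren~\cite{R} and Yabe~\cite{Y} studied the same problem for other parameters (see~\cite{MM} for a recent account). There infinite dimension does occur, in the Highwater algebra~\cite{HW,Y} and in its cover in characteristic $5$~\cite{FM}, both of type $(2,\frac12)$. All these results rely on primitivity. Cuypers asked whether a theory can be developed without it for the Jordan fusion law~\cite[Section~4.1]{GS}. For the Monster fusion law, the first question is whether two axes still generate a finite-dimensional algebra. We prove that they need not, even if the algebra is simple and has a positive definite Frobenius form, and we determine how much of Sakuma's theorem survives for such forms when the axes have finitely many conjugates.

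We fix a field $\F$ of characteristic $0$ and put $\al:=\frac14$, $\bt:=\frac1{32}$. Algebras are commutative, and not necessarily associative. An {\it axis} of $V$ is a non-zero idempotent $a$ such that $V=V_1\oplus V_0\oplus V_\al\oplus V_\bt$, where $V_\mu$ is the $\mu$-eigenspace of $\ad_a$, and, with $W:=V_1\oplus V_0$ and $V^+:=W\oplus V_\al$,
$$V_1V_1\subseteq V_1,\quad V_0V_0\subseteq V_0,\quad V_1V_0=0,\quad WV_\al\subseteq V_\al,\quad V_\al V_\al\subseteq W,$$
$$V^+V_\bt\subseteq V_\bt,\quad V_\bt V_\bt\subseteq V^+.$$
The axis is {\it primitive} if $V_1=\F a$; we do not assume this. The last two inclusions say that the {\it Miyamoto involution} $\tau_a$, which fixes $V^+$ and negates $V_\bt$, is an automorphism. A real algebra is {\it Euclidean} if it has a positive definite symmetric bilinear form which is {\it Frobenius}, that is, $(xy,z)=(x,yz)$. Angle brackets denote linear span.

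Given axes $a_0,a_1$, with Miyamoto involutions $\tau_0,\tau_1$, put $\rho:=\tau_1\tau_0$, $a_{2i}:=\rho^ia_0$ and $a_{2i+1}:=\rho^ia_1$. Then $\tau_0a_i=a_{-i}$ and $\tau_{a_i}=\rho^i\tau_0$. The {\it period} is the least period of the sequence $(a_i)_{i\in\Z}$. It is finite exactly when there are finitely many distinct $a_i$. As in~\cite{Y}, the {\it axial dimension} is $\dim\langle a_i\mid i\in\Z\rangle$. We prove two theorems.

\begin{theorem}\label{wild}
Let $n\in\{4,6,12,20,30,60\}$ and let $D$ be a non-zero commutative $\F$-algebra of finite or countable dimension. Then $D$ is a subalgebra of finite codimension in a simple algebra $\A_n(D)$ generated by two axes with period $n$. If $D$ is Euclidean, then $\A_n(D)$ can be chosen Euclidean.
\end{theorem}

\begin{theorem}\label{tame}
Let $V$ be a Euclidean algebra generated by two axes with finite period $n$. Then
\begin{enumerate}
\item $n$ divides $60$;
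\item the sequence $(a_i)$ satisfies the linear recurrence with characteristic polynomial $(x^6-1)(x^2+1)(x^4+x^3+x^2+x+1)$, so the axial dimension is at most $12$;
\item if $n\in\{1,2,3,5,10,15\}$, then $V$ is a direct sum of Norton--Sakuma algebras.
\end{enumerate}
\end{theorem}

\begin{cor}\label{order}
If $a,b$ are axes of a finite-dimensional Euclidean algebra, then $(\tau_a\tau_b)^{60}=1$.
\end{cor}

The algebra $\A_4(D)$ has dimension $10+2\dim D$, and its involutions $\tau_0,\tau_1$ commute. In $\A_{60}(D)$ the axial dimension is $12$ and $\rho$ has order $30$. Hence the bounds in Theorem~\ref{tame} are attained, and Sakuma's $6$-transposition property fails, in simple Euclidean algebras. Theorem~\ref{tame} uses positivity, and we do not decide whether the period can be infinite.

The construction starts by altering a product with a bilinear form, as in the central extensions of~\cite{KMP}; here, however, the new vector is a $\bt$-eigenvector for both axes. The proof of Theorem~\ref{tame} plays the fusion law against the dihedral invariance of the elements $a_0a_j-\bt(a_0+a_j)$. This method goes back to~\cite{S,IPSS,HRS}, and is used for all $j$ in~\cite{FM}.

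\section{The algebras $\A_n(D)$}\label{construction}
We use the following facts, which can be read off the tables in~\cite{IPSS} or~\cite[Table~2]{MS}. The Norton--Sakuma algebras are defined over $\Q$. The algebra $nX$ has period $n$, linearly independent primitive axes $a_0,\dots,a_{n-1}$, and an automorphism swapping $a_0$ and $a_1$. It is spanned by the $a_i$ and the $a_ia_j$. It has a positive definite Frobenius form with $(a_i,a_i)=1$ and $(a_i,a_j)\ge0$. The component of $a_1$ in the $1$-eigenspace of $\ad_{a_0}$ is $\lm a_0$, with $\lm$ as follows.
$$
\begin{array}{c|ccccccccc}
&1A&2A&2B&3A&3C&4A&4B&5A&6A\\ \hline
\dim&1&3&2&4&3&5&5&6&8\\
\lm&1&\frac18&0&\frac{13}{256}&\frac1{64}&\frac1{32}&\frac1{64}&\frac3{128}&\frac5{256}
\end{array}
$$

Regard an algebra with axes $a_0,a_1$ as a module for the free unital associative algebra $R$ on two generators, acting as $\ad_{a_0}$ and $\ad_{a_1}$. The projections onto the eigenspaces, the involutions $\tau_0,\tau_1$ and all $\ad_{a_i}$ are induced by elements of $R$.

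\begin{lemma}\label{sum}
Let $N$ be a direct sum of Norton--Sakuma algebras $X$ of distinct types, with axes $a_i:=\sum_Xa_i^X$. The summands are pairwise non-isomorphic irreducible $R$-modules, if $2B$ is counted as two $1$-dimensional summands. In particular, $N=Ra_0+Ra_1$, and every ideal of $N$ is a sum of summands.
\end{lemma}
\begin{proof}
Let $X\ne2B$. As $\lm\neq0$, the module $Ra_0^X$ contains $a_1^X$, and so equals $X$. A proper submodule of $X$ therefore has zero projection on $\F a_0^X$. It is then orthogonal to $a_0^X$, hence to $Ra_0^X=X$, and so is zero. The modules are distinguished by their dimensions and by $\lm$, or, in dimension $1$, by the scalars by which $a_0$ and $a_1$ act.
\end{proof}

For $n$ as in Theorem~\ref{wild}, let $N$ be the following algebra of period $n$.
$$
\begin{array}{c|l||c|l}
n&N&n&N\\ \hline
4&4A\oplus4B&60&4A\oplus4B\oplus5A\oplus6A\\
12&4A\oplus4B\oplus3A&6&3A\oplus3C\oplus6A\\
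20&4A\oplus4B\oplus5A&30&3A\oplus3C\oplus6A\oplus5A
\end{array}
$$
Give $N$ the orthogonal sum of the Frobenius forms, and put $G:=\langle\tau_0,\tau_1\rangle$, the group generated by the two involutions.

\begin{lemma}\label{omega}
There is a self-adjoint linear map $\Omega\neq0$ on $N$ which anticommutes with $\tau_0$ and $\tau_1$ and satisfies $\Omega a_0=\Omega a_1=0$.
\end{lemma}
\begin{proof}
We may work over $\Q$ and, extending by zero on the other summands, assume $n\in\{4,6\}$.

Let $n=4$. The vectors $a_0^X-a_2^X$, for $X\in\{4A,4B\}$, span a plane which is fixed by $\tau_0$ and negated by $\tau_1$. Choose $x\neq0$ in this plane orthogonal to $a_0$. It is also orthogonal to $a_1$, which is fixed by $\tau_1$. Define $y$ in the same way, exchanging $a_0$ and $a_1$. Then $\Omega p:=(p,x)y+(p,y)x$ has the required properties.

Let $n=6$, so that $G\cong S_3$. The irreducible $2$-dimensional $\Q G$-module occurs at least four times in $N$: once in $3A$ and in $3C$, and twice in $6A$. It occurs at most twice in $\langle a_i\mid i\in\Z\rangle$, which is spanned by two orbits of length $3$. So there are two mutually orthogonal copies $Y_1,Y_2$ which are orthogonal to all $a_i$. Extend a $G$-isomorphism $\phi\colon Y_1\to Y_2$ by zero on $Y_1^\perp$, and put $\Omega:=(\phi-\phi^*)(\rho-\rho^{-1})$. The two factors are skew-adjoint, commute, and are invertible on $Y_1\oplus Y_2$. The first commutes with $G$ and kills the $a_i$. The second anticommutes with $\tau_0$ and $\tau_1$.
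\end{proof}

For each summand $X$, let $f^X$ be the multiple of the sum of the axes $a_i^X$ for which $(a_0,f^X)=(a_1,f^X)=1$. Let $f$ be $\bt$ times the average of the $f^X$, and let $g$ be the difference of two distinct $f^X$. Then $f$ and $g$ are fixed by $G$, and
$$(a_0,f)=(a_1,f)=\bt,\qquad (a_0,g)=(a_1,g)=0,\qquad (g,g)\neq0.$$
Choose a basis $\{d_i\mid 0\le i<r\}$ of $D$, where $r\le\infty$, and take it orthonormal if $D$ is Euclidean. Let $S$ be a vector space with basis $\{z_i\mid0\le i<r\}$, and read $z_i$ as $0$ for other $i$. On
$$\A=\A_n(D):=N\oplus S\oplus D$$
define a commutative product $*$ by the following rules, where $p,q\in N$:
\medskip
\begin{enumerate}
\item[($\A_1$)] $p*q:=pq+(\Omega p,q)z_0$;
\item[($\A_2$)] $p*z_i:=(p,f)z_i+(p,g)(z_{i-1}+z_{i+1})+\delta_{i0}\,\Omega p$;
\item[($\A_3$)] $z_i*z_i:=f+d_i$, \ $z_i*z_j:=g$ if $|i-j|=1$, \ $z_i*z_j:=0$ if $|i-j|>1$;
\item[($\A_4$)] $p*d_i:=0$, \ $d_i*z_j:=\delta_{ij}z_j$, \ $d_i*d_j:=d_id_j$.
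\end{enumerate}

\begin{lemma}\label{axes}
The elements $a_0,a_1$ are axes of $\A$, with period $n$. If $D$ is Euclidean, so is $\A$.
\end{lemma}
\begin{proof}
Let $a\in\{a_0,a_1\}$. Then $a*p=ap$, $a*z_i=\bt z_i$ and $a*d_i=0$. So $\ad_a$ is semisimple with the required eigenvalues. The map $\tau_a$ acts on $N$ as before, as $-1$ on $S$, and as $1$ on $D$. It fixes $f$ and $g$, preserves the form on $N$ and anticommutes with $\Omega$. Hence it preserves ($\A_1$)--($\A_4$), and is an automorphism.

The other fusion rules concern only $\A^+=N^+\oplus D$. Since $\Omega N^+\subseteq N_\bt$, we have $(\Omega p,q)=0$ for $p,q\in N^+$. Thus $\A^+$ is the direct sum of the algebras $N^+$ and $D$, with $D$ in the $0$-eigenspace, and the rules hold. The sequence $(a_i)$ is that of $N$.

If $D$ is Euclidean, make $N$, $S$, $D$ mutually orthogonal and the $z_i$ orthonormal. Outside $N$ and $D$, the trilinear form $(x*y,z)$ is given by
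\begin{align*}
(p*q,z_0)&=(p*z_0,q)=(\Omega p,q),\\
(p*z_i,z_j)&=(z_i*z_j,p)=\delta_{ij}(p,f)+\delta_{|i-j|,1}(p,g),\\
(d_i*z_i,z_i)&=(z_i*z_i,d_i)=1,
\end{align*}
and vanishes on the remaining mixed triples. So it is symmetric.
\end{proof}

\section{Proofs of the main results}
\noindent{\it Proof of Theorem~\ref{wild}.}
By Lemma~\ref{axes}, it remains to show that $\A$ is generated by $a_0,a_1$ and is simple. The action of $R$ on $N$ is unchanged, so the subalgebra generated by $a_0,a_1$ contains $N$, by Lemma~\ref{sum}. It contains $z_0$ by ($\A_1$), since $\Omega\ne0$. Repeated multiplication by $g$ gives all $z_i$, and ($\A_3$) gives all $d_i$.

Let $J\neq0$ be an ideal. The summands of $N$, together with $S$ and $D$, are the isotypic components of the semisimple $R$-module $\A$. So $J$ is the sum of its intersections with them. If $J$ contains a summand $X$, then $f^X*z_0\in J$ has a non-zero component in $S$, because $(f^X,f)\neq0$. If $J\cap D\neq0$, then $J\cap S\ne0$ by ($\A_4$). In all cases $J\cap S\neq0$. Multiplying by a suitable $d_i$, we get $z_i\in J$. Multiplying by $g$ and then by $d_{i\pm1}$, we get its neighbours, so $S\subseteq J$. By ($\A_3$), $J$ contains $f$ and all $d_i$. As $f$ has a non-zero component in every summand of $N$, we conclude that $J=\A$.
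\hfill$\square$
\medskip

From now on $\F=\R$. A {\it dihedral algebra of period $n$} will mean a Euclidean algebra $V$ with an axis $a$ and an isometric automorphism $\theta$ of order $n$, such that $\tau:=\tau_a$ inverts $\theta$ and the axes $a_i:=\theta^ia$ generate $V$. For $d\mid n$, the subalgebra $V^{(d)}$ generated by the $a_{di}$ is dihedral of period $n/d$ with respect to $\theta^d$. Eigenspaces refer to $a$. Put
$$L:=\ad_a,\qquad K:=L-\bt,\qquad C_j:=\tfrac12(\theta^j+\theta^{-j}),\qquad \ka:=\al-\bt,\qquad\gamma:=1-2\bt,$$
$$m_j:=C_ja,\qquad s_j:=aa_j-\bt(a+a_j).$$
Let $e_j$ and $v_j$ be the components of $m_j$ in $V_1$ and $V_\al$. Thus $v_0=0$ and $v_{-j}=v_j$.

\begin{lemma}\label{basic}
Let $V$ be dihedral and $x,y\in V^+$. Then
\begin{enumerate}
\item $m_jx=\bt x+C_jKC_jx$;
\item $s_j=Km_j-\bt a$, and $s_j$ is fixed by $\theta$ if $j$ is prime to $n$;
\item $x(Ky)-y(Kx)\in V_\al$, and $\ad_w$ commutes with $L$ for $w\in W$;
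\item if a subspace $Y$ is invariant under $L$ and $\theta$, so is $Y':=\sum_j\theta^j(Y\cap W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The component of $\theta^{-j}x$ in $V^+$ is $C_jx$, and $K$ kills $V_\bt$. Hence $a_jx=\theta^jL\theta^{-j}x=\bt x+\theta^jKC_jx$, which gives (1). Similarly $s_j=Ka_j-\bt a=Km_j-\bt a$. So $s_j$ is fixed by $\tau$, and also by $\theta^j\tau$, which swaps $a$ and $a_j$. This gives (2). Part (3) is immediate on eigenvectors. For (4), note that $Y'$ is $\tau$-invariant and that $(L-\al)(Y\cap V^+)\subseteq Y\cap W$.
\end{proof}

We shall identify algebras by the following remark. Let $N$ be as in Lemma~\ref{sum}, of period $n$, and suppose that all dihedral algebras of period $n$ have dimension at most $\dim N$. Then each such algebra $V$ is a quotient of $N$. Indeed, the subalgebra of $V\oplus N$ generated by the pairs $(a_i,a_i)$ is dihedral and projects onto both factors, so it is isomorphic to $N$.

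\begin{lemma}\label{small}
A dihedral algebra of period $2$ is a quotient of $1A\oplus2A\oplus2B$. One of period $3$ is a quotient of $1A\oplus3A\oplus3C$.
\end{lemma}
\begin{proof}
We need $\dim V\le6$ and $\dim V\le8$, respectively. Adjoin an identity $1$ to $V$; the fusion law persists, and the form will not be used. Put
$$C:=C_1,\quad b:=a-\bt1,\quad p:=Cb,\quad s:=Kp=s_1+\bt^21,\quad k:=Ks.$$
Then $\ad_b=K$, and $px=CKCx$ for every $\tau$-fixed $x$. Write $p=p_1+p_0+v$ as a sum of eigenvectors of $K$, with eigenvalues $\ka_1:=1-\bt$, $\ka_0:=-\bt$ and $\ka$. Put $q_i:=\ka_i-\ka$; below, $i$ runs over $\{0,1\}$. The space
$$U_0:=\langle1,b,p,s,k\rangle=\langle1,a,p_1,p_0,v\rangle$$
is $K$-invariant. Put $y:=p^2$, $h:=ps=Ck$ and $t:=s^2$. Expanding in eigenvectors gives
$$Kh=t-\ka h+\ka Ky,\qquad pk-t=\textstyle\sum q_i^2\,p_iv.$$
Since $pk=CKh$ and $\theta$ fixes $t$, it follows that
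\begin{equation}\label{D}
\textstyle\sum q_i^2\,p_iv=\ka\, C(Ky-h).
\end{equation}
We have $y=CKC^2b$ and $Kb=\gamma b-\ka_1\ka_01$. If $n=2$, then $C^2=1$, so $y\in\langle1,p\rangle$ and $Ch=k$. If $n=3$, then $2C^2=1+C$, so $2y\in s+\langle1,p\rangle$ and $2Ch=k+h$. In both cases $y$ and the right side of~(\ref{D}) lie in $U_0$. The $\al$-component of $y$ is $2\sum p_iv$, and $q_1^2\ne q_0^2$. Therefore $p_iv\in\langle v\rangle$.

Let $U:=U_0+\langle p_1^2,p_0^2\rangle$. It is $K$-invariant, with $\al$-eigenspace $\langle v\rangle$. Modulo $U_0$, the component of $v^2$ in the $i$-eigenspace of $L$ is $-p_i^2$, since $y\in U_0$. So $U_0U_0\subseteq U$, and
$$h\equiv\textstyle\sum q_ip_i^2,\qquad t\equiv\sum q_i(\ka_i+\ka)p_i^2\pmod{U_0}.$$
Hence $U=\langle1,s,t,b,Cb,k,Ck\rangle$, which is $C$-invariant. Thus $pU\subseteq U$. If $x\in U$ is an $i$-eigenvector of $L$, then $p_ix$ and $vx$ are the components of $px$, while $p_{1-i}x=0$. So $U_0U\subseteq U$. Next, $ht=C(kt)\in U$, whence $\sum q_i^2(\ka_i+\ka)(p_i^2)^2\in U$. The two coefficients are non-zero and the two terms lie in different eigenspaces. So $(p_i^2)^2\in U$, and $U$ is a subalgebra.

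If $n=2$, then $\theta=C$, so $U$ is the whole unital algebra and $\dim V\le6$. If $n=3$, let $M$ be the span of $1,s,t$ and the translates of $b$ and $k$ under $\theta$. Its $\tau$-fixed part is $U$. So $M$ is $K$-invariant, and hence closed under multiplication by the translates of $b$. It is closed under multiplication by the $\theta$-fixed elements $1,s,t$ of $U$. Finally, $k^2\in U$ and $(\theta k)(\theta^{-1}k)=2h^2-C(k^2)\in U$. So $M$ is the whole unital algebra, and $\dim V\le8$.
\end{proof}

\begin{lemma}\label{pair}
If $V$ is dihedral of period $2d$, then $2\bt$ is not an eigenvalue of $\ad_{a+a_d}$ on $V^+$.
\end{lemma}
\begin{proof}
The axis $a_d$ lies in $V^+$ and has Miyamoto involution $\tau$. Let $\sg$ be the automorphism of $V^+$ which fixes $W$ and negates $V_\al$, and let $\sg'$ be its analogue for $a_d$. On $1A$ and $2B$ these maps are trivial. On $2A$ they permute the three axes $a$, $a_d$, $\sg a_d$. So, by Lemma~\ref{small} applied to $V^{(d)}$, the element $u:=a+a_d+\sg a_d$ is fixed by $\sg$ and $\sg'$. Put $L':=\ad_{a_d}$. By Lemma~\ref{basic}(3), the operator $\ad_u=L+L'+\sg L'\sg$ on $V^+$ commutes with $L$ and $L'$.

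Suppose that $L+L'$ has the eigenvalue $\frac1{16}$. As it commutes with $\sg L'\sg$, the operator $\ad_u$ has an eigenvalue $\varphi\in\frac1{16}+\frac14\Z$. The corresponding eigenspace $E$ is invariant under $L$, $L'$ and $\sg$. On $E$ we have $L'=P+Q$, where $P:=\frac12(\varphi-L)$ and $Q$ anticommutes with $\sg$.

We claim that $E$ has a subspace of dimension $1$ or $2$ invariant under $L$ and $Q$. If $E\subseteq V_\al$, then $Q=0$ and any line will do. Otherwise take $0\ne x\in E\cap V_\mu$ with $\mu\in\{0,1\}$, so that $Qx\in V_\al$. The $W$-component of the equation $L'(L'-1)(L'-\frac14)x=0$ is
$$P(P-1)(P-\tfrac14)x+\tfrac12\left(3\varphi-\mu-\tfrac{11}4-L\right)Q^2x=0.$$
Since $3\varphi\notin\frac14\Z$, the operator in the last bracket is invertible. It has $x$ as an eigenvector, so $Q^2x\in\langle x\rangle$, and $\langle x,Qx\rangle$ is invariant.

On such a subspace $L$, $L'$ and $\sg L'\sg$ have traces in $\frac14\Z$. Hence $2\varphi\in\frac14\Z$, a contradiction.
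\end{proof}

The next identities take the place of primitivity.

\begin{lemma}\label{key}
Let $V$ be dihedral of period $n$, let $i,j$ be prime to $n$, and let $l\in\Z$. Then
\begin{equation}\label{norm}
(m_j-m_i,m_l)=32(e_j-e_i,e_l)+8(v_j-v_i,v_l),
\end{equation}
\begin{equation}\label{star}
\tfrac{620}7(e_j-e_i,e_j)+(v_j-v_i,v_j)+2(v_j,v_{j+i}+v_{j-i})-2(v_i,v_{2j})=0.
\end{equation}
In particular, the first two terms of~(\ref{star}) add up to
\begin{equation}\label{two}
\tfrac{592}7(e_j-e_i,e_j)+\tfrac18(m_j-m_i,m_j).
\end{equation}
\end{lemma}
\begin{proof}
Since $s_j$ is $\theta$-fixed, $(s_j,a)=(s_j,m_i)=(Km_j,m_i)-\bt(a,m_i)$. Exchanging $i,j$ and subtracting gives $(s_j-s_i,a)=\bt(m_j-m_i,a)$. But $s_j-s_i=K(m_j-m_i)$, so the same number equals $(1-\bt)(m_j-m_i,a)$. Hence it is zero, and $K(m_j-m_i)$ is orthogonal to every $a_l$. This yields~(\ref{norm}).

Put $q:=\al(\al-1)$. The equation $L(L-1)m_j=qv_j$ reads
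\begin{equation}\label{Ks}
Ks_j=qv_j+\gamma s_j+\bt(1-\bt)m_j-\bt^2a.
\end{equation}
By Lemma~\ref{basic}, by~(\ref{Ks}), and since $C_im_j=C_jm_i$, the vector
\begin{align*}
z:=m_i(Km_j)-m_j(Km_i)&=C_iKs_j-C_jKs_i+\bt^2(m_i-m_j)\\
&=q(C_iv_j-C_jv_i)+\gamma(s_j-s_i)
\end{align*}
lies in $V_\al$. Therefore $(z,s_j)=\ka(z,m_j)$. As $s_j-s_i$ is orthogonal to the axes, $(s_j-s_i,s_j)=(K(m_j-m_i),Lm_j)$. We obtain
\begin{align*}
(z,s_j)&=\gamma(1-\bt)(e_j-e_i,e_j)+\ka(q+\gamma\al)(v_j-v_i,v_j),\\
\ka(z,m_j)&=\tfrac12\ka q\,[(v_j,v_{j+i}+v_{j-i})-(v_i,v_{2j})].
\end{align*}
The three coefficients are $\frac{1860}{2048}$, $\frac{21}{2048}$ and $-\frac{42}{2048}$, which proves~(\ref{star}).
\end{proof}

We shall also use the identity
\begin{equation}\label{diff}
2(m_j-m_i)=\theta^{-j}(\theta^{j+i}-1)(\theta^{j-i}-1)a.
\end{equation}

\begin{lemma}\label{prime}
Let $V$ be dihedral of prime period $p\ge5$. Then $p=5$, $e_1=e_2$, $v_1+v_2=0$, and $V$ is $5A$ or $1A\oplus5A$.
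\end{lemma}
\begin{proof}
Sum~(\ref{star}) over all non-zero $i,j$ modulo $p$. With $v:=\sum_jv_j$, we have $\sum_{i\ne0}v_{j\pm i}=v-v_j$. The result is
$$\tfrac{310}7\sum_{i,j}\|e_j-e_i\|^2+(p-5)\sum_j\|v_j\|^2+\|v\|^2=0.$$
So $e_1=e_2$ and $v=0$. If $p>5$, all $v_j$ vanish. Then $m_1=m_2$ by~(\ref{norm}), and $\theta a=a$ by~(\ref{diff}), a contradiction.

Thus $p=5$. Let $Y:=\langle a_0,\dots,a_4,s_1,s_2\rangle$. By~(\ref{Ks}), $K(s_1+s_2)\in Y$. From $e_1=e_2$ we get $L(L-\al)(m_1-m_2)=0$, so $K(s_1-s_2)\in Y$. Hence $Y$ is the smallest subspace containing $a$ and invariant under $L$ and $\theta$. In particular $a_iY\subseteq Y$, and $Y=Y'$ in Lemma~\ref{basic}(4). For $w\in Y\cap W$ we have $s_jw=K(m_jw)-\bt aw\in Y$. Since $s_1,s_2$ are $\theta$-fixed, $Y$ is a subalgebra. So $\dim V\le7=\dim(1A\oplus5A)$.
\end{proof}

\begin{lemma}\label{nine}
No dihedral algebra has period $9$ or $25$.
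\end{lemma}
\begin{proof}
Suppose that $n=p^2$ with $p\in\{3,5\}$. Sum~(\ref{star}) over all $i,j\equiv1\pmod p$. The terms with $v_{j+i}$ and $v_{2j}$ cancel, since both indices run through the class of $2$ modulo $p$. Let $\bar m$ be the average of these $m_j$. By~(\ref{two}), we get
\begin{equation}\label{sq}
\tfrac18\sum_{j}\|m_j-\bar m\|^2+2\Big(\bar m,\sum_{l=0}^{p-1}v_{pl}\Big)\le0.
\end{equation}
If $p=5$, the last sum vanishes by Lemma~\ref{prime} applied to $V^{(5)}$. So $m_1=m_6$, and $\theta^5a=a$ by~(\ref{diff}), a contradiction.

Let $p=3$. By Lemma~\ref{small}, $V^{(3)}$ is a direct sum of some of $1A$, $3A$, $3C$. The sum is orthogonal, because each summand equals its own square. Let $I$ range over the summands other than $1A$; there is at least one. Denote components in $I$ by a superscript, put $\omega_I:=\|a^I\|^2$, and let $\lm_I\le\frac1{16}$ be as in the table. Put $\mu_I:=(\bar m,a^I)/\omega_I$. Decomposing $a$ under $\theta$, we find
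$$\sum_j\|m_j-\bar m\|^2=\tfrac32\,\|a-\tfrac13(a_0+a_3+a_6)\|^2=\sum_I(1-\lm_I)\omega_I.$$
The vector $\bar m$ is fixed by $\theta^3$, and $K\bar m=\bar s+\bt a$ with $\bar s$ fixed by $\theta$. So $\bar m$ and $\bar s$ are orthogonal to $a^I-m_3^I$, and
$$\bt(1-\lm_I)\omega_I=(\bar m,L(a^I-m_3^I))=(1-\lm_I)\mu_I\omega_I-\tfrac14(\bar m,v_3^I).$$
Now~(\ref{sq}) becomes $\sum_I(1-\lm_I)\omega_I\,[\frac18+16(\mu_I-\bt)]\le0$. Hence $\mu_I\le\frac3{128}$ for some $I$. Fix this $I$ and drop the subscripts.

Let $c$ be the average of the $\theta^3$-orbit of $a^I$, so that $\|c\|^2=(a,c)=\frac13(1+2\lm)\omega$. Then $c^2$ is the average of the $\theta^3$-orbit of $ac$, and is fixed by $\theta^3$ and $\tau$. Thus
$$(a_1,c^2)=(\bar m,ac)=(\bar s,a^I)+\bt\|c\|^2+\bt\mu\omega=(\mu-\bt)\omega+\bt\|c\|^2,$$
where we used $(\bar s,a^I)=((1-\bt)\mu-\bt)\omega$. Put $y:=C_1c$, and define $\xi$ by $(y,a^I)=(y,c)=\xi\omega$. Since $C_2c=C_1c$, we have
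$$\|y\|^2=\tfrac12(\|c\|^2+\xi\omega),\qquad (Ky,y)=(a_1c,c)-\bt\|c\|^2=(\mu-\bt)\omega.$$
As $L$ is positive semidefinite and fixes $a^I$, we have $(Ly,y)\ge\xi^2\omega$. Therefore
$$\mu\ge\tfrac1{32}-\tfrac{1+2\lm}{192}+\xi^2-\tfrac\xi{64}\ge\tfrac{13}{512}-2^{-14}>\tfrac3{128},$$
a contradiction.
\end{proof}

\noindent{\it Proof of Theorem~\ref{tame}.}
Consider the subalgebra of $V\oplus V$ generated by the axes $(a_i,a_{1-i})$. The Miyamoto involution of $(a_0,a_1)$, followed by the exchange of the two coordinates, shifts $i$ by $1$. So this subalgebra is dihedral of period $n$, and it projects onto $V$. The assertions pass to quotients, so we may assume that $V$ is dihedral. Applying Lemmas~\ref{prime} and~\ref{nine} to the subalgebras $V^{(d)}$, we see that the odd part of $n$ divides $15$. Let $X:=\langle a_i\mid i\in\Z\rangle$, and let $\zeta$ denote a complex eigenvalue of $\theta$ on $X$.
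\medskip

\noindent{\bf Claim 1.} {\it $8\nmid n$, and if $4$ divides the order of $\zeta$, then this order is $4$.}
\medskip

Suppose $n=2d$ with $d$ even. Then $1+d$ is prime to $n$. The vector $x:=m_1-m_{1+d}=(1-\theta^d)C_1a$ is negated by $\theta^d$, while $Kx=s_1-s_{1+d}$ is fixed. So $(K+\theta^dK\theta^d)x=0$, that is, $(a+a_d)x=2\bt x$. By Lemma~\ref{pair}, $x=0$. Thus $\zeta^d=-1$ implies $\zeta^2=-1$. Since $\theta^d\ne1$ on $X$, some $\zeta$ has $\zeta^d=-1$, and so $4\nmid d$. The claim follows.
\medskip

\noindent{\bf Claim 2.} {\it If $5$ divides the order of $\zeta$, then this order is $5$.}
\medskip

Suppose $n=5d$, and write the indices as elements of $\Z/d\times\Z/5$. Sum~(\ref{star}) over $x\in\Z/5\setminus\{0\}$, with $j=(1,x)$ and $i=(1,3x)$. The terms $(v_j,v_{(2,4x)})$ and $(v_i,v_{(2,2x)})$ cancel, as one sees on replacing $x$ by $2x$ in the latter. By Lemma~\ref{prime} applied to $V^{(d)}$, we have $v_{(0,2x)}=-v_{(0,x)}$, and $e_{(0,x)}$ does not depend on $x\neq0$. With~(\ref{norm}), this gives
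$$2\sum_x(v_j,v_{j-i})=-\sum_x(v_j-v_i,v_{(0,x)})=-\tfrac18\sum_x(m_j-m_i,m_{(0,x)}).$$
Moreover $\sum_x(e_j-e_i,e_j)=\frac12\sum_x\|e_j-e_i\|^2\ge0$. Hence, by~(\ref{two}),
\begin{equation}\label{five}
\sum_x(m_{(1,x)}-m_{(1,3x)},\,m_{(1,x)}-m_{(0,x)})\le0.
\end{equation}
Decompose $a$ orthogonally according to the pairs $\{\zeta,\bar\zeta\}$, and let $\phi,\psi$ be the arguments of $\zeta^{(1,0)},\zeta^{(0,1)}$. Each component contributes to~(\ref{five}) its squared norm times
$$\sum_{x\in\Z/5}\big(\cos(\phi+x\psi)-\cos(\phi+3x\psi)\big)\big(\cos(\phi+x\psi)-\cos x\psi\big).$$
This is $0$ if $\zeta^{(0,1)}=1$, and $\frac52(1-\cos\phi)$ otherwise. So $\zeta^{(0,1)}\ne1$ forces $\zeta^{(1,0)}=1$, as claimed.
\medskip

It follows that $n$ divides $60$ and that every $\zeta$ has order at most $6$. This proves (1) and (2).

Part (3) is trivial for $n=1$, and Lemmas~\ref{small} and~\ref{prime} give it for $n\in\{2,3,5\}$. Let $n=5d$ with $d\in\{2,3\}$. Let $I$ be the summand $5A$ of $V^{(d)}$, and let $x=x_0,x_1,\dots,x_4$ be its axes, where $x$ is the component of $a$. By Claim~2, the $\theta$-invariant space $X':=(\theta^d-1)X$ is spanned by the differences $x_i-x_j$, and $\theta^5=1$ on it. By the multiplication table of $5A$, we have $I=\langle x_0,\dots,x_4,w\rangle$, where $x_0x_1\equiv\frac3{128}x+w$ and $x_0x_2\equiv\frac3{128}x-w$ modulo $X'$. So $X'$, $(x_0-x_1)^2$ and $(x_0-x_2)^2$ span $I$. Hence $I$ is $\theta$-invariant and $\theta^5x=x$.

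The space $Y:=\{y\in V\mid \theta^dy=y,\ yI=0\}$ is therefore $\theta$-invariant. It contains $a-x$ and is orthogonal to $x=x^2$. It is also $L$-invariant. Indeed, for $y\in Y$, the vector $ay=(a-x)y$ is fixed by $\theta^d$, and it annihilates $I\cap W$ by Lemma~\ref{basic}(3). By Lemmas~\ref{sum} and~\ref{basic}(4), the translates of $I\cap W$ under $\theta^d$ span $I$, so $ay\in Y$.

Thus $Y\oplus\langle x\rangle$ contains $a$ and is invariant under $L$ and $\theta^5$. By Lemmas~\ref{small} and~\ref{sum}, it contains $V^{(5)}$. Let $T$ be the projection of $V^{(5)}$ to $Y$. If $y+\mu x$ and $y'+\mu'x$ lie in $V^{(5)}$, their product is $yy'+\mu\mu'x$, and $(yy',x)=(y,y'x)=0$. So $yy'\in T$, and the projection is an algebra homomorphism. Since $5$ is prime to $d$, the subalgebra $T$ contains every $\theta^i(a-x)$. Hence $V=I\oplus T$, where $T$ is a quotient of $V^{(5)}$, and Lemma~\ref{small} completes the proof.
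\hfill$\square$
\medskip

\noindent{\it Proof of Corollary~\ref{order}.}
Put $a_0:=a$ and $a_1:=b$, and choose $M$ with $\|x^2\|\le M\|x\|^2$ for all $x$. For $x=a_i-a_j$ we have $x^2=(2\,\ad_{a_i}-1)x$, so $\|x^2\|\ge\frac12\|x\|$. Thus distinct $a_i$ are at distance at least $1/(2M)$. They form a bounded set, since Miyamoto involutions are isometries. So the period is finite, and $a_{60}=a_0$ by Theorem~\ref{tame}. Therefore $\rho^{60}\tau_0=\tau_{a_{60}}=\tau_0$.
\hfill$\square$

\end{document}
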